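\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\br}{\mathbf r}
\newcommand{\VC}{V_{\mathbb C}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\MC}{M_{\mathrm{Cox}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

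\title[Affine Weyl groups and lattice Drinfeld--Sokolov hierarchies]{Generalized Frobenius Manifolds and Lattice Drinfeld--Sokolov Hierarchies for All Affine Weyl Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every affine Weyl group and every nonzero dominant weight we construct a generalized Frobenius manifold on a finite covering of the orbit space, and show that it is an explicit Legendre transform of the Frobenius manifold of the finite Weyl group. Its Principal Hierarchy has a deformation with a lattice Lax representation, which in types ADE is the topological deformation. We also classify the semisimple generalized Frobenius manifolds of charge one with positive degrees and crystallographic monodromy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two facts make the orbit space of a Weyl group a basic example in Dubrovin's theory of Frobenius manifolds. It carries a polynomial Frobenius structure \cite{SYS,Du1}. The Principal Hierarchy of this structure is deformed by the Drinfeld--Sokolov hierarchy, which in types ADE is its topological deformation \cite{DS,DLZ,LRZ}. Liu, Qu and Zhang \cite{LQZ1} extended the theory of these hierarchies to generalized Frobenius manifolds, whose unit need not be flat, and found lattice equations such as the Volterra and $q$-deformed KdV hierarchies among the results.

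Jiang, Liu, Tian and Zhang \cite{JLTZ1} proposed to attach a generalized Frobenius manifold to an affine Weyl group $W_a(R)$ and a dominant weight $\omega$. Their construction assumes the existence of certain polynomials, called pencil generators. They found such generators in examples of rank at most four and, in \cite{JLTZ2}, for one weight in each classical series. They asked for a construction valid for all $(R,\omega)$, and for the relation to the Coxeter Frobenius manifolds, the almost duals, the Legendre transformations and the integrable hierarchies.

Some special cases are known. Bedell, Feigin, Kaminski, Proserpio and Strachan \cite{BFKPS} showed that the two examples of rank two in \cite{JLTZ1} are Legendre transforms of the $A_2$ Frobenius manifold. They suggested a similar relation for the classical series (compare \cite{FKS}), and asked for a direct map between the monodromy groups and between the orbit spaces. The hierarchy of type $A_1$ is studied in \cite{LQZ1,LQZ2}. For $(A_\ell,\omega_\ell)$, Cao showed that the flat pencil is the dispersionless limit of the bihamiltonian structure of Frenkel's $q$-deformed Gelfand--Dickey hierarchy \cite{Fr}, and computed the central invariants; see \cite[Sect.\,6]{JLTZ1} and \cite{LQW}.

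In this paper we prove analogues of the two basic facts for all pairs $(R,\omega)$, including the exceptional types. There are three results.

First, the required structure always exists if pencil generators are allowed to be algebraic functions (Theorems \ref{thm-orbit} and \ref{thm-cox}). It lives on a finite covering of a dense open subset of the orbit space, and it is a Legendre transform of the Frobenius manifold of the finite Weyl group. Its flat coordinates are the derivatives of Saito's flat invariants in the direction of $\omega$. We give closed formulae for the potential, for the almost dual structure and for the map to the orbit space.

Second, semisimple generalized Frobenius manifolds of charge one with positive degrees and crystallographic monodromy are classified by a Weyl group, a quasi-Coxeter class and an orbit of coweights (Theorem \ref{thm-class}). Every structure that comes from pencil generators is of this kind (Theorem \ref{thm-jltz}).

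Third, each of the Legendre transforms above has a lattice Drinfeld--Sokolov hierarchy (Theorem \ref{main}). Its Lax matrix takes values in the adjoint group and is a Laurent polynomial in the spectral parameter, with a singularity prescribed by $\omega$. In types ADE this hierarchy is the topological deformation of the Principal Hierarchy. For $(A_\ell,\omega_\ell)$ it extends the $q$-deformed Gelfand--Dickey hierarchy.

Our approach uses Galois coverings of the line with $\ell$ reflections as monodromy. The reflection representation does not occur in the cohomology of such a covering, so an equivariant abelian integral is determined by its singularities. One such integral gives both the periods of the flat pencil and the logarithm of the dispersionless Lax matrix. This is an equivariant form of Dubrovin's construction on Hurwitz spaces \cite[Lecture 5]{Du1}; see \cite{BCRR,Ma} for versions with non-flat unit and \cite{BvG} for Lie-theoretic spectral curves. The link between tuples of reflections and Frobenius manifolds with finite monodromy is also due to Dubrovin \cite{Du2}. The lattice variable is a Miwa-type combination of the Drinfeld--Sokolov times, an idea that appears for the $q$-KdV hierarchy in \cite{AHM}. We handle it through generating series of resolvents, as in \cite{BDY}. The comparison with the topological deformation rests on theorems of \cite{LRZ} and \cite{LQZ2}.

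Sect.\,\ref{sec-cover} treats the coverings, and Sect.\,\ref{sec-gfm} builds the generalized Frobenius manifolds from them. The classification is proved in Sect.\,\ref{sec-class} and the hierarchies are constructed in Sect.\,\ref{sec-lax}. Examples follow in Sect.\,\ref{sec-ex}, and Sect.\,\ref{sec-concl} lists some remaining problems.

\section{Reflection coverings and equivariant functions}\label{sec-cover}

\subsection{Basic settings}\label{settings}
Let $R$ be an irreducible reduced root system in an $\ell$-dimensional Euclidean space $V$, with Weyl group $W$, simple roots $\al_j$, fundamental weights $\omega_j$ and coweight lattice $P^\vee=\{v\mid (v,R)\subset\Z\}$. The inner product is extended bilinearly to $\VC=V\otimes\C$. For a nonzero weight $\omega=\sum m_j\omega_j$ with $m_j\in\Z_{\ge0}$, put
\begin{equation}\label{mu}
\kappa=\gcd\{(\omega,\al_j)\},\qquad \mu=\omega/\kappa\in P^\vee,\qquad \vartheta_j=(\omega_j,\mu).
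\end{equation}

We recall the construction of \cite{JLTZ1}, with the coordinates multiplied by $2\pi\ii$ and the degrees divided by $\kappa$. Let
\begin{equation}\label{y}
Y_j(X)=\sum_{\varpi\in W\omega_j}\ee^{(\varpi,X)},\qquad y^j=\lm^{\vartheta_j}Y_j(X),\qquad X=\hat X-\mu\log\lm .
\end{equation}
Each $y^j$ is a polynomial in $\lm$ and the $\ee^{\pm(\omega_r,\hat X)}$. The map $\varphi_0\colon\hat X\mapsto z=y|_{\lm=0}$ to the \emph{orbit space} $\mathcal M=\C^\ell$ is generically a local isomorphism, and $\sum m_j\log z^j=(\omega,\hat X)$ \cite[Prop.\,2.6, Cor.\,2.9]{JLTZ1}. For fixed $\lm$, let $g_\lm$ be the contravariant metric on the space of the $y^j$ that is inverse to $-(\dd X,\dd X)$. Here and below $\dd$ does not act on $\lm$.

A set of \emph{pencil generators} amounts to a polynomial substitution
\begin{equation}\label{subst}
y^j=z^j+\sum_{1\le k\le\vartheta_j}a^j_k(z)\lm^k,
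\end{equation}
quasi-homogeneous for $\deg z^j=\vartheta_j$ and $\deg\lm=1$, which turns $g_\lm$ into a flat pencil $g+\lm\eta$ with $\det\eta\not\equiv0$. We write $\eta$ also for the inverse covariant metric. Put
\begin{equation}\label{Ee}
E=\sum_j\vartheta_jz^j\frac{\p}{\p z^j},\qquad e=-\frac1\kappa\operatorname{grad}_\eta\sum_jm_j\log z^j .
\end{equation}
If $\nabla E$ is diagonalizable, these data define a generalized Frobenius manifold of charge one with intersection form $g$ \cite[Thm.\,3.13]{JLTZ1}. The eigenvalues $d_\al$ of $\nabla E$ are called the \emph{degrees}.

We use the standard description of semisimple structures \cite[Lecture 3]{Du1}, \cite[Ch.\,I, \S3]{Man}. If the eigenvalues $u_i$ of multiplication by $E$ are distinct, they are local coordinates. With $\p_i=\p/\p u_i$ one then has
\begin{equation}\label{can}
\p_i\cdot\p_j=\delta_{ij}\p_i,\quad e=\sum\p_i,\quad E=\sum u_i\p_i,\quad
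\eta=-\sum\psi_i^2\,\dd u_i^2,\quad g=-\sum u_i\psi_i^{-2}\,\p_i^2 .
\end{equation}
Conversely, \eqref{can} defines a generalized Frobenius manifold of charge $d$ exactly when $\eta$ is flat, the form $\sum\psi_i^2\dd u_i$ is closed, the $\psi_i$ are homogeneous of degree $-d/2$, and $\nabla E$ is diagonalizable. In that case $g+\lm\eta$ is a flat pencil \cite{LQZ1}.

\subsection{An orthogonal frame on the covering}

\begin{defn}
A \emph{reflection datum} is a tuple $\br=(r_1,\dots,r_\ell)$ of orthogonal reflections of $V$ that generate a finite group $W_\br$ and have linearly independent unit normals $\nu_1,\dots,\nu_\ell$.
\end{defn}

The product $w=r_1\cdots r_\ell$ fixes no nonzero vector. Indeed, if $wv=v$, then $r_1v-v=r_2\cdots r_\ell v-v$ lies in the span of $\nu_1$ and in that of $\nu_2,\dots,\nu_\ell$. So $r_1v=v$, and by induction $v$ is orthogonal to all the $\nu_i$.

Let $u=(u_1,\dots,u_\ell)$ vary near a tuple of distinct nonzero numbers. Choose a cut $\Gamma$ from $0$ to $\infty$ in the $\lm$-plane that avoids the points $-u_i$ and is radial near $\infty$. Choose a standard system of simple loops around these points in $\C\setminus\Gamma$, based near $0$. Let $\pi\colon C\to\mathbb P^1$ be the compact connected Galois covering with group $W_\br$ and monodromy $r_i$ along the $i$-th loop. Let $o\in\pi^{-1}(0)$ be the point on the base sheet. The loops are numbered so that the monodromy along a large circle is $w$.

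A function $\phi\colon C\to\VC$ is \emph{equivariant} if $\phi\circ\sigma=\sigma\phi$ for all $\sigma\in W_\br$, and likewise for differentials. We regard $\phi$ as a multivalued function of $\lm$. If it is holomorphic over $\infty$, it vanishes there, because its values are fixed by conjugates of $w$. At the point over $-u_i$ reached along the $i$-th loop we use the parameter $\tau_i=\sqrt{\lm+u_i}$. The odd part of $\phi$ in $\tau_i$ is parallel to $\nu_i$.

\begin{lem}\label{vanish}
There is no nonzero equivariant holomorphic function or differential on $C$. Every equivariant collection of principal parts belongs to a unique equivariant meromorphic function.
\end{lem}
\begin{proof}
Lift a triangulation of $\mathbb P^1$ that has the $\ell+1$ branch points among its vertices. It shows that the $W_\br$-invariant part of $H^*(C,\C)\otimes\VC$ has Euler characteristic
\[
\ell\,(2-(\ell+1))+\sum_i\dim V^{r_i}+\dim V^w=\ell(1-\ell)+\ell(\ell-1)=0 .
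\]
The invariant parts in degrees $0$ and $2$ vanish because $V^{W_\br}=0$. Hence so does the part in degree $1$. By the Hodge decomposition, $H^0(C,\Omega^1)\otimes\VC$ and $H^1(C,\mathcal O)\otimes\VC$ have no invariants. The obstruction to realizing equivariant principal parts is an invariant of the second space.
\end{proof}

Let $f_i$ be the equivariant function with poles only over $-u_i$ and with $f_i=\nu_i/\tau_i+O(1)$. By Riemann's existence theorem, the pointed curves $(C,o)$ form an algebraic family over a finite covering of the configuration space. Since $f_i$ is the unique solution of a linear problem on each fibre, it is an algebraic function of $(\lm,u)$, holomorphic in $u$. Uniqueness also shows that $f_i$ is homogeneous of degree $-1/2$ in $(\lm,u)$ and depends only on the sums $\lm+u_j$. Derivatives in $u$ are always taken at fixed $\lm$.

\begin{lem}\label{frame}
\begin{enumerate}[(a)]
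\item $(f_i,f_j)=\delta_{ij}/(\lm+u_i)$.
\item Let $Z(\lm;u)$ be holomorphic in $(\tau_i,u)$ near $\lm=-u_i$ for each $i$. Suppose that $\p_jZ$ is an equivariant function on $C$, holomorphic outside the fibres over the points $-u_i$. Then $\p_jZ$ is $f_j$ times a function of $u$.
\item For $i\ne j$ we have $\p_jf_i=\gamma_{ij}f_j$ with functions $\gamma_{ij}(u)$.
\end{enumerate}
\end{lem}
\begin{proof}
The invariant function $(f_i,f_j)$ is rational in $\lm$ and vanishes at $\infty$. For $i\ne j$ it is $O(\tau_i^{-1})$ at $-u_i$ and $O(\tau_j^{-1})$ at $-u_j$, so it has no poles. For $i=j$ its only principal part is $1/(\lm+u_i)$. This gives (a).

Since $\p_j\tau_i=\delta_{ij}/(2\tau_i)$, the function $\p_jZ$ has at most simple poles, and only over $-u_j$. The coefficient of $\tau_j^{-1}$ is parallel to $\nu_j$, so (b) follows from Lemma \ref{vanish}. The same argument gives (c), as the principal part of $f_i$ does not depend on $u_j$.
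\end{proof}

\subsection{The logarithmic period}
In this subsection $\mu$ is any vector of $\VC$. Fix a branch of $\log\lm$ on $\C\setminus\Gamma$.

\begin{prop}\label{period}
There is a unique equivariant holomorphic function $X$ on $\pi^{-1}(\C\setminus\Gamma)$ such that $X$ is bounded near $\infty$ and $X+\mu\log\lm$ extends holomorphically across the lift of $\Gamma$ that starts at $o$, including $o$ itself. It is homogeneous of degree zero in $(\lm,u)$. With $\psi_i=(\mu,f_i(o))$ we have
\begin{equation}\label{dX}
\p_iX=\psi_if_i,\qquad \lm\p_\lm X=-\sum_iu_i\psi_if_i,\qquad \mu=\sum_iu_i\psi_if_i(o).
\end{equation}
The product $\psi_1\cdots\psi_\ell$ is not identically zero if and only if $W_\br\mu$ spans $\VC$.
\end{prop}
\begin{proof}
The difference of two such functions extends holomorphically to $C$, so it is zero. Uniqueness implies homogeneity.

As $\sum_\sigma\sigma\mu=0$, there is a $\VC$-valued differential on $C$ whose only singularities are simple poles at the points $\sigma o$ with residues $-\sigma\mu$. Averaging makes it equivariant. It is then unique, and holomorphic in $u$. Let $X$ be a primitive. Its monodromy along the $i$-th loop is an affine map with linear part $r_i$ that fixes $X(-u_i)$, so it is an affine reflection. The $\ell$ mirrors meet in exactly one point, since the $\nu_i$ are independent. Choose the constant of integration so that this point is $0$. Then $X$ has the required properties.

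The monodromy of $X$ does not depend on $u$. Hence $\p_iX$ is an equivariant function on $C$, holomorphic over $0$ and $\infty$. Lemma \ref{frame}(b) gives $\p_iX=\psi_if_i$ for some functions $\psi_i(u)$. The second formula in \eqref{dX} is Euler's identity, and the third is its value at $o$. Pairing the third with $f_i(o)$ gives $\psi_i=(\mu,f_i(o))$.

Suppose that $\psi_i\equiv0$. Since $f_i$ depends only on the sums $\lm+u_j$, the function $(\mu,f_i)$ vanishes near $o$, and hence on $C$. By equivariance $f_i$ is orthogonal to $W_\br\mu$, which therefore does not span. Conversely, uniqueness shows that $X$ takes values in the span of $W_\br\mu$. If this span is proper, the vectors $\psi_if_i$ are dependent, and $\psi_1\cdots\psi_\ell=0$.
\end{proof}

We call $\mu$ \emph{admissible} if $W_\br\mu$ spans $\VC$. When $W_\br$ is irreducible, every nonzero vector is admissible.

\section{Generalized Frobenius manifold structures for an arbitrary weight}\label{sec-gfm}

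\subsection{The flat pencil}
Let $\hat X(u)$ be the value of $X+\mu\log\lm$ at $o$.

\begin{prop}\label{gfm}
Let $\br$ be a reflection datum and let $\mu$ be admissible. Formulae \eqref{can} with $\psi_i=(\mu,f_i(o))$ define a generalized Frobenius manifold $M(\br,\mu)$ of charge one on the set where $\psi_1\cdots\psi_\ell\neq0$. It satisfies
\begin{equation}\label{pencil}
(g+\lm\eta)^{-1}=-(\dd X,\dd X),\qquad \eta(e,\cdot)=-\dd(\mu,\hat X).
\end{equation}
Its degrees lie in $(0,1)$, and the numbers $\ee^{2\pi\ii d_\al}$ are the eigenvalues of $w$.
\end{prop}
\begin{proof}
By \eqref{dX} and Lemma \ref{frame}(a),
\begin{equation}\label{dXdX}
(\dd X,\dd X)=\sum_i\frac{\psi_i^2\,\dd u_i^2}{\lm+u_i},\qquad \p_i\hat X=\psi_if_i(o).
\end{equation}
This proves \eqref{pencil} and shows that $\sum\psi_i^2\dd u_i=\dd(\mu,\hat X)$ is closed. The $\psi_i$ are homogeneous of degree $-1/2$.

Expand a branch of $X$ at infinity as $X=X_\infty+\sum_{d>0}X_d(u)\lm^{-d}$, with rational exponents $d$. The vector $X_\infty$ is constant because the $f_i$ vanish at infinity. The coefficient $X_d$ is homogeneous of degree $d$. It lies in the eigenspace $V_d$ on which the local monodromy, a conjugate of $w$, acts by $\ee^{-2\pi\ii d}$. We have $\VC=\bigoplus_{0<d<1}V_d$, and $V_d$ is orthogonal to $V_{d'}$ unless $d+d'\in\Z$. Put $t=\sum_{0<d<1}X_d$. The coefficient of $\lm^{-1}$ in \eqref{dXdX} gives $\eta=-(\dd t,\dd t)$. Thus $\eta$ is flat, and the components of $t$ in an eigenbasis are homogeneous flat coordinates of the stated degrees.
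\end{proof}

\subsection{Algebraic pencil generators}

\begin{thm}\label{thm-orbit}
Let $\mu=\omega/\kappa$, and let $\br$ be a reflection datum in $W$ for which $\mu$ is admissible. Then the functions $y^j=\lm^{\vartheta_j}Y_j(X(\lm;u))$ have the form \eqref{subst}, where the $z^j$ are local coordinates at a generic point and the $a^j_k(z)$ are quasi-homogeneous algebraic functions. This substitution turns $g_\lm$ into the flat pencil of $M(\br,\mu)$. The Euler field and the unit are given by \eqref{Ee}, and the structure is defined on a finite covering of a Zariski open subset of $\mathcal M$.

Such a datum exists for every pair $(R,\omega)$.
\end{thm}
\begin{proof}
Since $W_\br\subset W$, the function $Y_j(X)$ is single-valued and holomorphic on $\C\setminus\Gamma$. Near $\Gamma$, the function $y^j$ is a polynomial in $\lm$ and in exponentials of the holomorphic function $X+\mu\log\lm$. So $y^j$ is entire in $\lm$. It is $O(\lm^{\vartheta_j})$ at infinity, and is therefore a polynomial of degree at most $\vartheta_j$. It is homogeneous of degree $\vartheta_j$ in $(\lm,u)$.

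The constant terms are $z=\varphi_0(\hat X)$. The components of $\hat X$ are local coordinates by \eqref{dXdX}, and hence so are the $z^j$ at a generic point. The statements on $g_\lm$, $E$ and $e$ now follow from \eqref{pencil} and homogeneity.

By the second formula in \eqref{dX}, the coefficients $X_d$ are algebraic in $u$. Expansion at infinity shows that each coefficient of $y^j$ is a polynomial in finitely many $X_d$. So $z^j$ and $a^j_k$ are algebraic in $u$, and consequently $u_i$, $\psi_i$ and $a_k^j$ are algebraic in $z$.

Finally, the simple reflections form a datum with $W_\br=W$, for which every $\mu\ne0$ is admissible.
\end{proof}

\subsection{Legendre transformations and almost duality}\label{sec-cox}
Let $h$ be the Coxeter number and $n_1\le\dots\le n_\ell=h-1$ the exponents of $W$. Let $N=\VC/W$ be the Coxeter Frobenius manifold \cite[Lecture 4]{Du1}, with metric $\eta_N$ and polynomial potential $F_N$. Its flat coordinates $s^\al(p)$, $p\in\VC$, are Saito's invariants of degrees $n_\al+1$. Its unit is $e=\p/\p s^\ell$, and $E$ is $1/h$ times the radial field. We normalize the intersection form by $g_N^{-1}=-(\dd p,\dd p)$. Write $\p_a$ for the constant vector field on $\VC$ given by a vector $a$. By Dubrovin's computation \cite{Du3}, the almost dual product $v*v'=E^{-1}\cdot v\cdot v'$ is
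\begin{equation}\label{dual}
\p_a*\p_b=\sum_{\beta\in R^+}\frac{(\beta,a)(\beta,b)}{(\beta,p)}\,\p_{\beta^\vee}.
\end{equation}
The constant factor in this formula is fixed by the fact that $E$ is the unit of $*$.

A vector field $B$ is a \emph{Legendre field} if $\nabla_vB=v\cdot\nabla_eB$ for all $v$. We use the following result of Strachan and Stedman \cite{SS}; see also \cite[Sect.\,2]{LQZ2}. For an invertible Legendre field $B$ on $N$, the metric $\eta_N(B\cdot v,B\cdot v')$ has Levi-Civita connection $B^{-1}\cdot\nabla(B\,\cdot\,)$. Together with the old product it has flat coordinates $t^\al$ and potential $F$ given by
\begin{equation}\label{leg}
\dd t^\al(v)=\dd s^\al(B\cdot v),\qquad \frac{\p^2F}{\p t^\al\p t^\beta}=\frac{\p^2F_N}{\p s^\al\p s^\beta}.
\end{equation}

For generic $p$, let $C$ be the smooth completion of the preimage in $\VC$ of the line $s(p)+\lm e$, and put $o=p$. The discriminant is monic of degree $\ell$ in $s^\ell$. On this line it equals $\prod(\lm+u_i)$, where the $u_i$ are the canonical coordinates of $N$. So the local monodromies are $\ell$ reflections. They generate $W$, since by Zariski's theorem the loops in a generic such line generate the fundamental group of the complement of the discriminant. Hence they form a reflection datum $\br_{\mathrm{Cox}}$.

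Let $p(\lm)$ be the tautological equivariant function on $C$. The invariants of $\lm^{-1/h}p(\lm)$ are $\delta^\al_\ell+\lm^{-(n_\al+1)/h}s^\al$, and $(0,\dots,0,1)$ is not on the discriminant. Therefore
\begin{equation}\label{pinf}
p(\lm)=\lm^{1/h}p_\infty+O(\lm^{-1/h})
\end{equation}
with a constant vector $p_\infty\ne0$. In particular $w$ has the eigenvalue $\ee^{2\pi\ii/h}$, so it is a Coxeter element \cite{Ko1}.

\begin{thm}\label{thm-cox}
For every $\mu\neq0$, the manifold $M(\br_{\mathrm{Cox}},\mu)$ is the Legendre transform of $N$ by the field $B=E^{-1}\cdot\p_\mu$. Its degrees are $d_\al=n_\al/h$. Its flat coordinates and potential are the following polynomials in $p$:
\begin{equation}\label{tF}
t^\al=\frac h{n_\al}\,\p_\mu s^\al,\qquad
F=\sum_{\al,\beta}\frac{h}{2(2h-n_\al)}\,\p_\mu s^\al\,\p_\mu s^\beta\,\frac{\p^2F_N}{\p s^\al\p s^\beta}.
\end{equation}
The flat coordinates of its intersection form and its almost dual potential $F^*$ are given by
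\begin{equation}\label{Xhat}
\hat X=\sum_{\beta\in R^+}(\beta,\mu)\,\beta^\vee\log(\beta,p)+\mathrm{const},\qquad
\hat\p_a\hat\p_bF^*=-\sum_{\beta\in R^+}(\beta,a)(\beta^\vee,b)\log(\beta,p),
\end{equation}
where $\hat\p_a$ is the vector field with $\hat\p_a\hat X=a$.
\end{thm}
\begin{proof}
By \eqref{pinf} and Lemma \ref{frame}(b), $\p_ip(\lm)=\chi_if_i$ for some functions $\chi_i(u)$. At $\lm=0$ this gives $g_N^{-1}=-\sum\chi_i^2\dd u_i^2/u_i$, so $\eta_N=-\sum\chi_i^2\dd u_i^2$. Put
\begin{equation}\label{B}
B=\sum_iB^i\p_i,\qquad B^i=\psi_i/\chi_i .
\end{equation}
Then $\eta(v,v')=\eta_N(B\cdot v,B\cdot v')$. The last formula in \eqref{dX} says that $E\cdot B=\p_\mu$.

Compare the coefficients of $f_i$ in the two expressions for each of the mixed derivatives $\p_i\p_jX$ and $\p_i\p_jp(\lm)$. By Lemma \ref{frame}(c) this gives $\p_j\psi_i=\gamma_{ji}\psi_j$ and $\p_j\chi_i=\gamma_{ji}\chi_j$ for $i\ne j$. Since $\sum\chi_i^2\dd u_i$ is closed, $\gamma_{ij}=\gamma_{ji}$. For the connection of $\eta_N$ we obtain
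\[
(\nabla_{\p_j}B)^i=\frac{\p_j\psi_i}{\chi_i}-\frac{\psi_j\,\p_i\chi_j}{\chi_i^2}=0,\qquad i\ne j .
\]
Thus $B$ is a Legendre field, and \eqref{leg} applies.

The $B^i$ have degree $-1/h$, so $t^\al$ can be taken homogeneous of degree $d_\al=n_\al/h$. Then $d_\al t^\al=\dd t^\al(E)=\p_\mu s^\al$. The second derivatives in \eqref{leg} have degree $2-d_\al-d_\beta$, so $F$ can be taken homogeneous of degree $2$. Applying Euler's identity to $F$ and then to $\p F/\p t^\al$ gives \eqref{tF}.

Next, $\dd\hat X(\p_i)=\psi_if_i(o)=\dd p(B\cdot\p_i)$, so $\dd\hat X(v)=\dd p(\p_\mu*v)$. With \eqref{dual} this gives the formula for $\hat X$. It also gives $\hat\p_a=B^{-1}\cdot\p_a$. The third derivatives of $F^*$ are by definition the values of $g^{-1}(v*v',v'')$, and
\[
g^{-1}(\hat\p_a*\hat\p_b,v)=g_N^{-1}(\p_a*\p_b,v).
\]
Substituting \eqref{dual} and integrating once gives the formula for $F^*$.
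\end{proof}

We write $\MC(R,\omega)=M(\br_{\mathrm{Cox}},\omega/\kappa)$. By \eqref{Xhat}, the functions $\ee^{(\omega_j,\hat X)}$ are constant multiples of Laurent monomials in the roots $(\beta,p)$. So for this manifold the covering in Theorem \ref{thm-orbit} can be taken to be the rational map $\VC\to\mathcal M$, $p\mapsto\varphi_0(\hat X)$.

\section{Monodromy groups and the classification}\label{sec-class}

\subsection{Periods of a manifold of charge one}
Let $M$ be a semisimple generalized Frobenius manifold of charge one, written in the form \eqref{can} near a point where the $u_i$ are distinct and nonzero. The flat metric $(g+\lm\eta)^{-1}$ is invariant under simultaneous scaling of $\lm$ and $u$. Hence it equals $-(\dd X,\dd X)$ for a $\VC$-valued function $X(\lm;u)$ that is homogeneous of degree zero. This function is unique up to a constant affine isometry. Its components are the quasi-homogeneous periods of \cite[Sect.\,4.1]{JLTZ1}.

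\begin{lem}\label{fuchs}
Suppose that the degrees of $M$ have positive real parts, and put $\phi_i=\p_iX/\psi_i$. Then $X$ continues analytically along all paths in $\C\setminus\{0,-u_1,\dots,-u_\ell\}$, and the following hold.
\begin{enumerate}[(a)]
\item The $\phi_j$ are holomorphic at $\lm=0$ and tend to $0$ as $\lm\to\infty$.
\item The monodromy of $X$ around $-u_i$ is an affine reflection with a unit normal $\nu_i\in\VC$, and $\phi_j=\delta_{ij}\nu_i/\tau_i+O(1)$. The vectors $\nu_1,\dots,\nu_\ell$ are linearly independent.
\item There is a constant vector $\mu$ such that $X+\mu\log\lm$ is holomorphic at $0$, and $\psi_i=(\mu,\phi_i(0))$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $(\phi_i,\phi_j)=\delta_{ij}/(\lm+u_i)$. Gauss's formula for orthogonal coordinates gives $\p_j\phi_i=\gamma_{ij}\phi_j$ for $j\neq i$, where now $\gamma_{ij}=\p_i\psi_j/\psi_i=\gamma_{ji}$. Differentiating the orthogonality relations gives
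\[
(\lm+u_i)\p_i\phi_i=-\tfrac12\phi_i-\sum_{j\ne i}(\lm+u_j)\gamma_{ij}\phi_j .
\]
As $\phi_i$ is homogeneous of degree $-1/2$, it follows that
\begin{equation}\label{ode}
(\lm+u_i)\p_\lm\phi_i=-\tfrac12\phi_i+\sum_jQ_{ij}\phi_j,\qquad Q_{ij}=(u_i-u_j)\gamma_{ij}.
\end{equation}
This Fuchsian system and the identity $\lm\p_\lm X=-\sum u_i\psi_i\phi_i$ provide the continuation. By the uniqueness of $X$, its monodromy consists of constant affine isometries.

In the frame $\p_i/\psi_i$ the operator $\nabla E$ has matrix $\frac12+Q$. Since $Q$ is skew-symmetric, $-\frac12+Q$ has eigenvalues $-d_\al$. So all solutions of \eqref{ode} tend to zero at infinity. The system is regular at $0$, and (a) follows.

The residue of \eqref{ode} at $-u_i$ has rank one and trace $-\frac12$. So there are $\ell-1$ holomorphic solutions and one solution that is odd in $\tau_i$, with components $\delta_{ij}/\tau_i+O(\tau_i)$. The linear monodromy is therefore a reflection, and $\phi_j$ has the stated form. The relation for $(\phi_i,\phi_i)$ gives $(\nu_i,\nu_i)=1$. The function $X$ has a limit at $-u_i$, which is a fixed point of the monodromy. If $v$ is orthogonal to all the $\nu_i$, then the functions $(v,\phi_j)$ are entire and tend to zero, so $v=0$. This proves (b).

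For (c), take $\mu=\sum u_i\psi_i\phi_i(0)$. It is constant because the monodromy around $0$ is the translation by $-2\pi\ii\mu$.
\end{proof}

\subsection{Manifolds with crystallographic monodromy}
The \emph{pencil monodromy} of $M$ is the group of affine isometries by which $X/2\pi\ii$ changes along loops in the $\lm$-plane. It should be distinguished from the monodromy of the single metric $g$, which is studied in \cite{JLTZ1}. We call it \emph{crystallographic} if, for some choice of $X$, it is a discrete group of motions of the real space $V$.

An element of a reflection group of rank $\ell$ is \emph{quasi-Coxeter} if it is a product of $\ell$ reflections that generate the group. Two germs of generalized Frobenius manifolds are \emph{equivalent} if one is isomorphic to an analytic continuation of the other.

\begin{thm}\label{thm-class}
Consider semisimple generalized Frobenius manifolds of dimension $\ell$ and charge one, whose degrees have positive real parts and whose pencil monodromy is crystallographic. Their equivalence classes correspond bijectively to the triples $(W',[w],\mathcal O)$, taken up to $O(V)$, where
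\begin{itemize}
\item $W'\subset O(V)$ is a finite reflection group of rank $\ell$;
\item $[w]$ is a conjugacy class of quasi-Coxeter elements of $W'$;
\item $\mathcal O\subset V$ is a $W'$-orbit that generates a lattice $\Z\mathcal O$ of full rank in $V$.
\end{itemize}
The triple corresponds to $M(\br,\mu)$, where $W_\br=W'$, $r_1\cdots r_\ell\in[w]$ and $\mu\in\mathcal O$. The pencil monodromy is $W'\ltimes\Z\mathcal O$.
\end{thm}
\begin{proof}
The pencil monodromy of $M(\br,\mu)$ is generated by the $r_i$ and the translation by $\mu$. So it equals $W'\ltimes\Z\mathcal O$, and by Proposition \ref{gfm} every triple gives a manifold of the required kind.

Conversely, let $M$ be such a manifold. The vectors $\nu_i$ and $\mu$ of Lemma \ref{fuchs} are real. The $\ell$ mirrors have a common point, so the reflections in them generate a discrete group with a fixed point, which is finite. Their linear parts thus form a reflection datum $\br$. By parts (a) and (b) of the lemma, $\phi_i$ is an equivariant meromorphic function on $C$ with the principal parts of $f_i$. Hence $\phi_i=f_i$, and part (c) gives $M=M(\br,\mu)$. The orbit of $\mu$ spans $V$ by Proposition \ref{period}, and it generates a lattice by discreteness.

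The triple is read from the monodromy. The group $W'$ is its linear part, $[w]$ comes from the loop at infinity, and $\mathcal O$ from the loop at $0$. These data do not change under analytic continuation. Two admissible choices of $X$ differ by an isometry whose linear part preserves the real span $V$ of the translations. So the triple is well defined up to $O(V)$.

It remains to show that the triple determines the equivalence class. Replacing $(\br,\mu)$ by $(\sigma\br\sigma^{-1},\sigma\mu)$ gives an isomorphic germ, so we may fix the product $w$. Any configuration of points with a system of loops can be deformed into any other. A change of the system of loops acts on $\br$ by Hurwitz moves and leaves $(C,o)$ unchanged. By \cite[Thm.\,1.1]{BGRW}, Hurwitz moves are transitive on the factorizations of a quasi-Coxeter element of a finite reflection group of rank $\ell$ into $\ell$ reflections. Finally, translate all the $u_i$ simultaneously along a closed path. As $C$ is connected, this can carry $o$ to any point of $\pi^{-1}(0)$. It therefore replaces $\mu$ by an arbitrary vector of $\mathcal O$.
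\end{proof}

Here $W'$ is the Weyl group of the root system whose coroots are the primitive vectors of $\Z\mathcal O$ normal to the mirrors, and $\mathcal O$ consists of coweights of that system.

\begin{thm}\label{thm-jltz}
Every generalized Frobenius manifold obtained in \cite{JLTZ1} from a set of pencil generators for $(R,\omega)$ is generically semisimple. It is equivalent to $M(\br,\omega/\kappa)$ for a reflection datum $\br$ in $W$.
\end{thm}
\begin{proof}
By \cite[Cor.\,2.14]{JLTZ1}, $\det(g+\lm\eta)$ is a constant times a power of $\lm$ times the square $\Delta(Y)$ of the Weyl denominator. The denominator vanishes simply on the affine mirrors, and the map $Y$ has ramification index two along them. So the polynomial $\Delta$ is reduced. For $\lm\ne0$ the map $(z,\lm)\mapsto(Y,\lm)$ is a local isomorphism, and $\det g\not\equiv0$. Hence $\det(g+\lm\eta)\in\C[z,\lm]$ has no repeated factor and is not divisible by $\lm$. For generic $z$ it has $\ell$ distinct nonzero roots, which proves semisimplicity.

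The degrees have positive real parts by \cite[Lemma 3.5]{JLTZ1}. Solving \eqref{y} and \eqref{subst} for $\hat X$ near $\lm=0$ gives a homogeneous period $X=\hat X-\mu\log\lm$ with $\mu=\omega/\kappa$. The functions $Y_j(X)$ are single-valued on $\C\setminus\Gamma$, so the monodromy of $X/2\pi\ii$ around $-u_i$ lies in $W_a(R)$. Thus the pencil monodromy lies in $W\ltimes P^\vee$, and the proof of Theorem \ref{thm-class} applies.
\end{proof}

\begin{cor}\label{cor-cox}
If $w$ is a Coxeter element of $W_\br$, then $M(\br,\omega/\kappa)$ is equivalent to a product of the Legendre transforms of Theorem \ref{thm-cox}, one for each irreducible factor of $W_\br$. In type $A_\ell$, every structure that comes from pencil generators is equivalent to $\MC(A_\ell,\omega)$.
\end{cor}
\begin{proof}
By uniqueness, $f_i$ is pulled back from the covering attached to the irreducible factor that contains $r_i$. So the manifold is a product, and Theorem \ref{thm-class} identifies its factors. In type $A_\ell$, independent roots form a tree of transpositions. These generate $W$, and their product is a long cycle.
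\end{proof}

\section{Lattice Drinfeld--Sokolov hierarchies}\label{sec-lax}

In this section $\mu=\omega/\kappa$ and $d_\al=n_\al/h$, and we keep the notation of Sect.\,\ref{sec-cox}. We work on a small ball in $N$ on which $B$ is invertible.

The \emph{Principal Hierarchy} \cite{LQZ1} of $\MC(R,\omega)$ consists of the flows $\dot u_i=v^i\,\p_xu_i$. Here $v$ runs over the homogeneous vector fields $v_{\al,k}$ ($k\ge0$) and $v_{0,k}$ ($k\in\Z$) defined by
\begin{equation}\label{PH}
v_{\al,0}=\p/\p t^\al,\qquad v_{0,0}=e,\qquad \nabla_{v'}v_{\bullet,k+1}=v'\cdot v_{\bullet,k}.
\end{equation}
These fields are unique because $0<d_\al<1$. The \emph{topological deformation} is the image of this hierarchy under the quasi-Miura transformation given by the solution of the loop equation \cite{LQZ1,LQWZ}. We compare hierarchies up to constant linear changes of the times.

\subsection{Resolvents and the Drinfeld--Sokolov flows}
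Let $\mathfrak g$ be the simple Lie algebra with Cartan subalgebra $\VC$ and root system $R$, and let $G\subset GL(\mathfrak g)$ be its adjoint group. Let $\mathfrak g=\bigoplus_{|k|<h}\mathfrak g_k$ be the principal grading, defined by $\rho^\vee$. Put $\mathfrak n=\mathfrak g_{>0}$ and $\mathfrak b=\mathfrak g_{\ge0}$. Fix a principal nilpotent $I\in\mathfrak g_{-1}$ and a graded complement $\mathfrak v$ of $[I,\mathfrak n]$ in $\mathfrak b$. The map $q\mapsto s(I+q)$ identifies $\mathfrak v$ with $N$ \cite{Ko2}. We scale the root vector $e_\theta\in\mathfrak v$ of the highest root $\theta$ so that $q+\lm e_\theta$ corresponds to $s+\lm e$.

Let $\p$ be the spatial derivative of the Drinfeld--Sokolov hierarchy. Let $\cA$ be the ring of series $\sum_{k\ge0}\ep^ka_k$, where $a_k$ is a polynomial of differential degree $k$ in $\p q,\p^2q,\dots$ with coefficients holomorphic in $q$. Analytic statements about such series are meant coefficientwise. A \emph{flow} is a derivation $D$ that commutes with $\p$ and for which $\ep Dq$ lies in $\mathfrak v\otimes\cA$ and has no $\ep^0$ term. The Lax operator is
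\[
\cL=\ep\p-A,\qquad A=I+q+\lm e_\theta .
\]
We recall four standard facts; see \cite{DS,BDY}.

\begin{enumerate}[(D1)]
\item Away from $\lm=-u_i$, the element $A$ is conjugate to the regular element $p(\lm)$. Locally there is a $U\in G(\cA)$, holomorphic in $\lm$, such that $U^{-1}\cL U=\ep\p-H$ with $H=p(\lm)+O(\ep)\in\VC\otimes\cA$. For $a\in\VC$ the \emph{resolvent} $\cR_a=UaU^{-1}$ commutes with $\cL$, and depends only on $a$ and the branch of $p(\lm)$. We use the branch continued from $o$ along $\Gamma$.

\item Put $\zeta=\lm^{1/h}$ and $\widetilde Z=\zeta^{-\rho^\vee}Z\zeta^{\rho^\vee}$. Then $\widetilde A=\zeta(I+e_\theta+O(\zeta^{-2}))$, and $I+e_\theta$ is regular semisimple. Hence $\widetilde\cR_a$ is holomorphic at $\zeta=\infty$, with a constant value there.

\item If $[Z(\lm),\cL]$ lies in $\mathfrak b\otimes\cA$ and is independent of $\lm$, there is a unique $n\in\mathfrak n\otimes\cA$ with $[Z+n,\cL]\in\mathfrak v\otimes\cA$. It is obtained from $[Z,\cL]$ by a linear differential operator. We write $\langle Z\rangle=Z+n$.

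\item Choose a basis $a_\al$ of $\VC$ such that $\lm^{d_\al}\cR_{a_\al}$ is single-valued near $\infty$. Put $\cB_{\al,k}=\langle(\lm^{k+d_\al}\cR_{a_\al})_+\rangle$, where $+$ denotes the polynomial part in $\lm$. The equations $[\ep\p_{\al,k}-\cB_{\al,k},\cL]=0$, $k\ge0$, define commuting flows. They form the Drinfeld--Sokolov hierarchy, whose dispersionless limit is the usual Principal Hierarchy of $N$ \cite{DLZ}.
\end{enumerate}

\begin{lem}\label{abel}
Let $D$ be a flow with $[\ep D-\cB,\cL]=0$. Then $U^{-1}(\ep D-\cB)U=\ep D-b$ with $b\in\VC\otimes\cA$, and $DH=\p b$. If $(D',\cB')$ is a second such pair and $[D,D']=0$, then $[\ep D-\cB,\ep D'-\cB']=0$.
\end{lem}
\begin{proof}
We have $\ep\p b-\ep DH=[H,b]$. The component $b^\perp$ of $b$ in the root spaces satisfies $\ep\p b^\perp=[H,b^\perp]$. Its lowest term in $\ep$ commutes with the regular element $p(\lm)$, so $b^\perp=0$ and $DH=\p b$.

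The last commutator is conjugate to $\ep(D'b-Db')$. This element has no $\ep^0$ term and is annihilated by $\p$, so it vanishes.
\end{proof}

\subsection{The new spatial variable}
Since $\cL(\lm)=\cL(\xi)+(\xi-\lm)e_\theta$, the commutator of $\cR_\mu(\xi)/(\xi-\lm)$ with $\cL(\lm)$ is $[\cR_\mu(\xi),e_\theta]\in\mathfrak b\otimes\cA$. So (D3) applies. Write $\mu=\sum\mu^\al a_\al$. For large $\xi$ we have the convergent expansion
\begin{equation}\label{K}
K(\lm,\xi):=\Bigl\langle\frac{\cR_\mu(\xi)}{\xi-\lm}\Bigr\rangle=\sum_{\al}\sum_{k\ge0}\mu^\al\,\xi^{-k-d_\al-1}\,\cB_{\al,k}(\lm).
\end{equation}
Indeed, by (D2) the Laurent series $\xi^{d_\al}\cR_{a_\al}(\xi)$ has degree at most one, and its linear coefficient lies in $\mathfrak n\otimes\cA$. Expanding $1/(\xi-\lm)$ produces the terms with $k\ge-1$, and the term with $k=-1$ is removed by $\langle\ \rangle$.

For $\xi\in\Gamma$ and $\lm\notin\Gamma$, integrate along $\Gamma$ and define $D_\xi$ by
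\begin{equation}\label{Dxi}
\cB_\xi(\lm)=\int_\xi^\infty K(\lm,\xi')\,\dd\xi',\qquad [\ep D_\xi-\cB_\xi,\cL]=0 .
\end{equation}
For large $\xi$ this gives
\begin{equation}\label{miwa}
D_\xi=\sum_{\al}\sum_{k\ge0}\mu^\al\,\frac{\xi^{-k-d_\al}}{k+d_\al}\,\p_{\al,k}.
\end{equation}
No exponent here is an integer. So for every $j\in\Z$ we may apply $\p_\xi^{-j}$ termwise and continue the result analytically along $\Gamma$. Put
\[
\p_{0,j}=\p_\xi^{-j}D_\xi\big|_{\xi=0},\qquad \cB_{0,j}=\p_\xi^{-j}\cB_\xi\big|_{\xi=0},\qquad \p_x=\p_{0,0},\qquad \cB=\cB_{0,0}.
\]
By analytic continuation from large $\xi$, the $\p_{0,j}$ are flows, they satisfy $[\ep\p_{0,j}-\cB_{0,j},\cL]=0$, and they commute with each other and with the $\p_{\al,k}$. For $j<0$ the matrix $\cB_{0,j}$ is a polynomial in $\lm^{-1}$.

\begin{lem}\label{sing}
The matrix $\cB$ is holomorphic on $\C\setminus\Gamma$, and $\cB+\cR_\mu\log\lm$ extends holomorphically across $\Gamma$, including $0$. The matrix $\widetilde\cB$ is holomorphic in $\zeta$ at $\infty$, with a constant value there.
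\end{lem}
\begin{proof}
The first two statements are the usual properties of a Cauchy integral with the holomorphic density $\cR_\mu$.

Let $K_\al$ be the kernel \eqref{K} with $a_\al$ in place of $\mu$. It is $O(\xi^{-1-d_\al})$, and it is multiplied by $\ee^{-2\pi\ii d_\al}\ne1$ when $\xi$ goes round a large circle. Fix a large $\varrho$, let $|\lm|>\varrho$, and apply the residue theorem to $\{|\xi|>\varrho\}\setminus\Gamma$:
\[
(1-\ee^{-2\pi\ii d_\al})\int_{\Gamma\cap\{|\xi|>\varrho\}}K_\al\,\dd\xi=2\pi\ii\,\cR_{a_\al}(\lm)+\int_{|\xi|=\varrho}K_\al\,\dd\xi .
\]
An integral of $K_\al$ along a bounded path is holomorphic at $\lm=\infty$, with value in $\mathfrak n\otimes\cA$. Hence $\cB=\cR_c+Z$, where $c\in\VC$ is constant and $Z$ is holomorphic at $\infty$ with $Z(\infty)\in\mathfrak n\otimes\cA$. Since all degrees of $\mathfrak g$ exceed $-h$, we have $\widetilde Z=O(\zeta^{-1})$. Now use (D2).
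\end{proof}

\begin{prop}\label{leading}
The matrix $\cB|_{\ep=0}$ is conjugate to the period $X$ of Proposition \ref{period}, and
\[
\p_xu_i=B^i(u)\,\p u_i+O(\ep).
\]
\end{prop}
\begin{proof}
Apply Lemma \ref{abel} to $(\p_x,\cB)$. The leading term $b_0=(U^{-1}\cB U)|_{\ep=0}$ depends only on the branch of $p(\lm)$, since $U|_{\ep=0}$ is determined by this branch up to the maximal torus. So $b_0$ is an equivariant function on $\pi^{-1}(\C\setminus\Gamma)$, defined away from the branch points. It is conjugate to $\cB|_{\ep=0}$ and to $\widetilde\cB|_{\ep=0}$. Its invariants, and hence $b_0$ itself, are therefore bounded near the points $-u_i$ and near $\infty$. By Lemma \ref{sing}, $b_0+\mu\log\lm$ is holomorphic across the lift of $\Gamma$ from $o$. The uniqueness in Proposition \ref{period} gives $b_0=X$.

The leading term of $\p_xH=\p b$ now reads $\sum\chi_if_i\,\p_xu_i=\sum\psi_if_i\,\p u_i+O(\ep)$. The $f_i$ are linearly independent, so the formula follows from \eqref{B}.
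\end{proof}

Since all $B^i\ne0$, the passage from $u,\p u,\p^2u,\dots$ to $u,\p_xu,\p_x^2u,\dots$ is triangular and invertible to leading order. So $\cA$ is also the ring of differential polynomial series with respect to $\p_x$. All our flows commute with $\p_x$, and hence are evolution equations with spatial variable $x$.

\begin{defn}
The flows $\p_{\al,k}$ ($1\le\al\le\ell$, $k\ge0$) and $\p_{0,j}$ ($j\in\Z$), written with $x$ as the spatial variable, form the \emph{lattice Drinfeld--Sokolov hierarchy} of $(R,\omega)$. We put $\Lambda=\ee^{\ep\p_x}$.
\end{defn}

\subsection{The Lax matrix}
Define $T_\tau(\lm)\in G(\cA)$ by
\begin{equation}\label{hol}
\p_\tau T_\tau=(\ee^{\tau\ep\p_x}\cB)\,T_\tau,\qquad T_0=1,
\end{equation}
and put $T=T_1$. At each order in $\ep$, \eqref{hol} is a linear differential equation in $\tau$. So $T$ exists and is holomorphic in $\lm\in\C\setminus\Gamma$.

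\begin{prop}\label{lax}
The matrix $T$ is a Laurent polynomial,
\[
T(\lm)=\sum_{k=-(\theta,\mu)}^{1}T^{(k)}\lm^k\ \in\ G(\cA[[\lm]])\,\lm^{-\mu}\,G(\cA[[\lm]]).
\]
Let $(D',\cB')$ be one of the pairs $(\p_{\al,k},\cB_{\al,k})$, $(\p_{0,j},\cB_{0,j})$ or $(\p,A)$. Then
\begin{equation}\label{zc}
\ep D'T=\Lambda(\cB')\,T-T\,\cB',
\end{equation}
and $D'$ is the only evolution equation in $x$ that satisfies \eqref{zc}.
\end{prop}
\begin{proof}
Near a point of $\Gamma$, Lemmas \ref{abel} and \ref{sing} give
\[
U^{-1}(\ep\p_x-\cB)U=\ep\p_x+\mu\log\lm-\hat b
\]
with $\hat b\in\VC\otimes\cA$ holomorphic in $\lm$. In this gauge \eqref{hol} is abelian, so
\begin{equation}\label{Tloc}
T=\Lambda(U)\;\lm^{-\mu}\exp\Bigl(\int_0^1\ee^{\tau\ep\p_x}\hat b\,\dd\tau\Bigr)\,U^{-1}.
\end{equation}
Because $\mu\in P^\vee$, the factor $\lm^{-\mu}$ is single-valued in $G$. So $T$ extends holomorphically to $\C^\times$ and has the stated form at $0$, with a pole of order at most $(\theta,\mu)$. By Lemma \ref{sing}, $\widetilde T$ is holomorphic at $\zeta=\infty$ with a constant value there. Hence the entries of $T$ are $O(\zeta^{2h-2})=o(\lm^2)$, and $T$ is a Laurent polynomial of degree at most one.

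Put $Z_\tau=\ep D'T_\tau-(\ee^{\tau\ep\p_x}\cB')T_\tau+T_\tau\cB'$. By Lemma \ref{abel} we have $\ep D'\cB-\ep\p_x\cB'+[\cB,\cB']=0$, and this gives $\p_\tau Z_\tau=(\ee^{\tau\ep\p_x}\cB)Z_\tau$. As $Z_0=0$, we get $Z_1=0$, which is \eqref{zc}.

The difference $\delta$ of two solutions of \eqref{zc} annihilates $T$. By Proposition \ref{leading}, $T|_{\ep=0}$ is conjugate to $\exp X$. So the lowest term of $\delta u$ in $\ep$ annihilates all class functions of $\exp X(\lm;u)$. For generic $\lm$ these include a system of local coordinates, by \eqref{dXdX}. Hence $\delta=0$.
\end{proof}

\subsection{The topological deformation}
We need two known results. Each concerns the quasi-Miura transformation $\Phi$ defined by the loop equation of $N$.

\begin{enumerate}[(T1)]
\item In types ADE, the image under $\Phi$ of the Principal Hierarchy of $N$ is the Drinfeld--Sokolov hierarchy, after a Miura-type change of the unknown functions and a constant rescaling of $\ep$ \cite[Thm.\,A.3]{LRZ}.
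\item Let $B$ be an invertible homogeneous Legendre field. Extend the Principal Hierarchy by the flows of homogeneous fields $B_j$, $j\in\Z$, with $B_0=B$ and $\nabla_vB_{j+1}=v\cdot B_j$. Apply $\Phi$, and take the time of $B_0$ as the spatial variable. The result is the topological deformation of the Principal Hierarchy of the Legendre transform, with $B_j$ corresponding to $v_{0,j}$ \cite[Thm.\,4.6]{LQZ2}.
\end{enumerate}

\begin{thm}[Main]\label{main}
Let $R$ be an irreducible reduced root system and $\omega$ a nonzero dominant weight.
\begin{enumerate}[(a)]
\item The lattice Drinfeld--Sokolov hierarchy of $(R,\omega)$ consists of commuting flows whose coefficients are differential polynomials. Its dispersionless limit is the Principal Hierarchy of $\MC(R,\omega)$.
\item It is equivalent to the lattice Lax equations \eqref{zc}, in which $T$ is a $G$-valued Laurent polynomial with a singularity of type $\lm^{-\omega/\kappa}$ at $0$.
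\item If $R$ is of type ADE, it is the topological deformation of the Principal Hierarchy of $\MC(R,\omega)$, up to a Miura-type transformation and a constant rescaling of $\ep$. In particular, this topological deformation is polynomial in the derivatives at each order in $\ep$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (b) is Proposition \ref{lax}, and the first statement of (a) was shown above.

The substitution $q\mapsto q+\xi e_\theta$, $\lm\mapsto\lm-\xi$ reduces $D_\xi$ to $D_0$. So by Proposition \ref{leading}, the dispersionless limit of $D_\xi$ with respect to $\p$ is the flow of
\[
B(\xi)=\sum_iB^i(u_1+\xi,\dots,u_\ell+\xi)\,\p_i .
\]
The unit of $N$ is flat, so $B(\xi)$ is a Legendre field and $\nabla_eB(\xi)=\p_\xi B(\xi)$. Hence $\nabla_vB(\xi)=v\cdot\p_\xi B(\xi)$. This relation and homogeneity are preserved by termwise integration at $\xi=\infty$. Thus the fields $B_j=\p_\xi^{-j}B(\xi)|_{\xi=0}$ are those of (T2), and they give the dispersionless limits of the $\p_{0,j}$. By (D4), the limits of the $\p_{\al,k}$ are given by the fields of the Principal Hierarchy of $N$.

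In the variable $x$, the flow of a field $v$ becomes the flow of $B^{-1}\cdot v$. The connection of $\eta$ is $B^{-1}\cdot\nabla(B\,\cdot\,)$, and we have $B^{-1}\cdot\p/\p s^\al=\p/\p t^\al$ and $B^{-1}\cdot B_0=e$. So the resulting fields satisfy \eqref{PH}. This proves (a).

For (c), compose $\Phi$ with the change of variables in (T1), and let $\Phi_*v$ be the image of the flow of a field $v$. At each order in $\ep$, $\Phi_*v$ is a linear differential expression in $v$. By (T1), $\Phi_*$ sends the dispersionless limit of $\p_{\al,k}$ to $\p_{\al,k}$. The series \eqref{miwa} converges locally uniformly in $q$, so
\[
\Phi_*\bigl(\p_\xi^{-j}B(\xi)\bigr)=\p_\xi^{-j}D_\xi
\]
for large $\xi$. Both sides are analytic along $\Gamma$, and therefore $\Phi_*B_j=\p_{0,j}$. Now (c) follows from (T2).
\end{proof}

\begin{rem}
The integrality of $\mu$ was used at two points: to make $y^j$ a polynomial in $\lm$, and to make \eqref{Tloc} single-valued. Any nonzero $\mu\in\VC$ gives a Legendre transform and a commuting hierarchy. The coweights are exactly the vectors for which the Lax matrix $T$ is rational in $\lm$.
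\end{rem}

\section{Examples}\label{sec-ex}

In the examples we lower the indices of coordinates.

\begin{ex}[$(R,\omega)=(A_2,\omega_2)$]
Let $p=(p_1,p_2,p_3)$ with $\sum p_i=0$, so that $\mu=(\frac13,\frac13,-\frac23)$. In our normalization
\[
s_1=-\tfrac16(p,p),\qquad s_2=-p_1p_2p_3,\qquad F_N=\tfrac12s_1s_2^2-\tfrac38s_1^4 .
\]
Formula \eqref{tF} gives $t_1=p_3$ and $t_2=p_1p_2+\frac12p_3^2$. Hence $s_1=\frac13t_2-\frac12t_1^2$, $s_2=\frac12t_1^3-t_1t_2$, and
\[
F=\tfrac1{18}t_2^3-\tfrac14t_1^2t_2^2+\tfrac18t_1^4t_2-\tfrac3{80}t_1^6 .
\]
This is the potential computed in \cite[Sect.\,5]{JLTZ1}.
\end{ex}

\begin{ex}[$(R,\omega)=(A_\ell,\omega_\ell)$]
We show that the flows $\p_{\al,k}$ form the $q$-deformed Gelfand--Dickey hierarchy. Put $n=\ell+1$. In terms of matrix units take $I=\sum E_{i+1,i}$, $e_\theta=E_{1n}$, and $q$ in the first row. Solve \eqref{hol} in $SL_n$.

We have $\lm^{-\mu}=\lm^{-1/n}\operatorname{diag}(1,\dots,1,\lm)$. So by \eqref{Tloc} the matrix $S=\lm^{1/n}T$ is entire in $\lm$, and $\det S=\lm$. Since $\widetilde T$ has a constant limit, so does $\zeta^{i-j-1}S_{ij}$. Thus $S_{ij}=0$ for $i>j+1$, the entries $S_{j+1,j}$ are constants, and only $S_{1n}$ depends on $\lm$. The $S_{j+1,j}$ are nonzero because $\det S=\lm$. Rescale $S$ so that $S_{n,n-1}=1$.

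By \eqref{zc}, the rules $\ep\p\Psi=A\Psi$, $\Lambda\Psi=S\Psi$ and $\ep\p_{\al,k}\Psi=\cB_{\al,k}\Psi$ define commuting operators on the free $\cA[\lm]$-module with basis $\Psi_1,\dots,\Psi_n$. The elements $(\ep\p)^m\Psi_n$, $m\ge0$, form an $\cA$-basis of this module. Since $\Lambda\Psi_n=(\ep\p+S_{nn})\Psi_n$, the elements $\Lambda^m\Psi_n$ form a second basis, related to the first by a unitriangular matrix. Hence $\lm\Psi_n=L\Psi_n$ for a monic difference operator $L$ of order $n$. The companion matrix of $L-\lm$ has determinant $\det S$, so the constant term of $L$ vanishes:
\[
L=\Lambda^n+Z_1\Lambda^{n-1}+\dots+Z_\ell\Lambda .
\]
The leading terms of the $Z_j$ are constant multiples of the $z_j$, so the $Z_j$ may serve as unknown functions.

In the same way $\ep\p_{\al,k}\Psi_n=P\Psi_n$, where $P\in\cA[\Lambda]$ has the order $kn+\al$ of the corresponding Gelfand--Dickey operator. Thus $\ep\p_{\al,k}L=[P,L]$. This commutator has order less than $n$, so the leading coefficient of $P$ is constant. Subtracting a multiple of $(L^{k+\al/n})_{\ge0}$ and repeating, we find that $P$ is a constant linear combination of the operators $(L^{m/n})_{\ge0}$. After a triangular change of times the flows are therefore
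\[
\ep\frac{\p L}{\p \tau_m}=\bigl[(L^{m/n})_{\ge0},L\bigr],\qquad m\ge1,\quad n\nmid m .
\]
By Corollary \ref{cor-cox} and Theorem \ref{main}, Frenkel's hierarchy is thus part of the topological deformation for the manifold of type $(A_\ell,\omega_\ell)$ constructed in \cite{JLTZ2}.
\end{ex}

\begin{ex}[$(R,\omega)=(G_2,\omega_2)$]
The structure in \cite{JLTZ1} has degrees $\frac13,\frac23$. So $w$ has order three, and $W_\br$ is of type $A_2$. Corollary \ref{cor-cox} recovers the relation to the $A_2$ Frobenius manifold found in \cite{BFKPS}.

The manifold $\MC(G_2,\omega_2)$ is different, and has degrees $\frac16,\frac56$. Take isotropic coordinates $p_\pm$ with $\mu$ on the mirror $p_+=p_-$. Up to constant factors,
\[
s_1=p_+p_-,\qquad s_2=p_+^6+p_-^6,\qquad t_1=p_++p_-,\qquad t_2=p_+^5+p_-^5=t_1^5-5t_1^3s_1+5t_1s_1^2 .
\]
Here $\p^2F/\p t_2^2$ is proportional to $s_1$, which is not a rational function of $t_1,t_2$. By \cite[Cor.\,4.6]{JLTZ1}, no polynomial pencil generators produce this structure.
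\end{ex}

\begin{ex}[$(R,\omega)=(C_3,\omega_3)$ and $(D_4,\omega_2)$]
For the first of these structures in \cite{JLTZ1}, all degrees equal $\frac12$. So $w=-1$ and the three reflections commute, which accounts for the splitting into three copies of type $A_1$. For the second the degrees are $\frac14,\frac14,\frac34,\frac34$. So $W_\br=W(D_4)$, and $w$ has characteristic polynomial $(x^2+1)^2$. Thus classes other than the Coxeter class do occur in Theorem \ref{thm-jltz}.
\end{ex}

\begin{ex}[$(R,\omega)=(E_8,\theta)$]
Here $\mu=\theta$ when $(\theta,\theta)=2$. The flat coordinates $\frac{30}{n_\al}\p_\theta s_\al$ have degrees $n_\al/30$, where $n_\al=1,7,11,13,17,19,23,29$. The pencil monodromy is the full affine Weyl group of type $E_8$. The topological deformation has a Lax matrix of size $248$ of the form $T^{(-2)}\lm^{-2}+T^{(-1)}\lm^{-1}+T^{(0)}+T^{(1)}\lm$.
\end{ex}

\section{Conclusions}\label{sec-concl}

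Every pair $(R,\omega)$ has a generalized Frobenius manifold $\MC(R,\omega)$ over the orbit space of $W_a(R)$. It arises from the Frobenius manifold of $W$ by a Legendre transformation, which enlarges the monodromy from $W$ to $W\ltimes\Z W\mu$. For the hierarchies, the same transformation is a change of the spatial variable, after which the Drinfeld--Sokolov flows become lattice Lax equations. Our pencil generators are algebraic, and we make no claim that polynomial ones exist for all $(R,\omega)$.

The following problems are not treated here.
\begin{enumerate}[i)]
\item \textbf{Other quasi-Coxeter classes.} Theorem \ref{main} concerns the Coxeter class. For the other classes one may look for Lax matrices built from non-principal Heisenberg subalgebras.
\item \textbf{Non-simply-laced types.} In these types the central invariants of the Drinfeld--Sokolov pencil are not all equal \cite{DLZ}, so we do not expect our hierarchy to be the topological deformation. Does the latter have a Lax representation?
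\item \textbf{Enumerative meaning.} In type $A_1$ the free energies are related to Hodge integrals \cite{LQZ1}. Which integrals on the moduli spaces of curves correspond to a general weight?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AHM} M. Adler, E. Horozov, P. van Moerbeke, The solution to the $q$-KdV equation, Phys. Lett. A 242 (1998), 139--151.

\bibitem{BGRW} B. Baumeister, T. Gobet, K. Roberts, P. Wegener, On the Hurwitz action in finite Coxeter groups, J. Group Theory 20 (2017), 103--131.

\bibitem{BFKPS} A. Bedell, M. Feigin, L. Kaminski, A. Proserpio, I. A. B. Strachan, Generalized Frobenius manifolds: symmetries and their classification in 2-dimensions, arXiv:2611.13918.

\bibitem{BDY} M. Bertola, B. Dubrovin, D. Yang, Simple Lie algebras, Drinfeld--Sokolov hierarchies, and multi-point correlation functions, Mosc. Math. J. 21 (2021), 233--270.

\bibitem{BCRR} A. Brini, G. Carlet, S. Romano, P. Rossi, Rational reductions of the 2D-Toda hierarchy and mirror symmetry, J. Eur. Math. Soc. 19 (2017), 835--880.

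\bibitem{BvG} A. Brini, K. van Gemst, Mirror symmetry for extended affine Weyl groups, arXiv:2103.12673.

\bibitem{DS} V. Drinfeld, V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30 (1985), 1975--2036.

\bibitem{Du1} B. Dubrovin, Geometry of 2D topological field theories, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem{Du2} B. Dubrovin, Painlev\'e transcendents in two-dimensional topological field theory, in: The Painlev\'e Property, Springer, 1999, 287--412.

\bibitem{Du3} B. Dubrovin, On almost duality for Frobenius manifolds, arXiv:math/0307374.

\bibitem{DLZ} B. Dubrovin, S.-Q. Liu, Y. Zhang, Frobenius manifolds and central invariants for the Drinfeld--Sokolov bihamiltonian structures, Adv. Math. 219 (2008), 780--837.

\bibitem{FKS} M. Feigin, L. Kaminski, I. A. B. Strachan, Legendre transforms for type $A_n$ and $B_n$ $\vee$-systems, arXiv:2407.20349.

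\bibitem{Fr} E. Frenkel, Deformations of the KdV hierarchy and related soliton equations, arXiv:q-alg/9511003.

\bibitem{JLTZ1} L. Jiang, S.-Q. Liu, Y. Tian, Y. Zhang, Generalized Frobenius manifold structures on the orbit spaces of affine Weyl groups I, arXiv:2506.13656.

\bibitem{JLTZ2} L. Jiang, S.-Q. Liu, Y. Tian, Y. Zhang, Generalized Frobenius manifold structures on the orbit spaces of affine Weyl groups II, arXiv:2602.21532.

\bibitem{Ko1} B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, Amer. J. Math. 81 (1959), 973--1032.

\bibitem{Ko2} B. Kostant, Lie group representations on polynomial rings, Amer. J. Math. 85 (1963), 327--404.

\bibitem{LQW} K. Liu, H. Qu, C.-Z. Wu, Central invariants for certain lattice hierarchies via generating kernels of bihamiltonian structures, arXiv:2611.39415.

\bibitem{LQWZ} S.-Q. Liu, H. Qu, Y. Wang, Y. Zhang, Solutions of the loop equations of a class of generalized Frobenius manifolds, arXiv:2402.00373.

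\bibitem{LQZ1} S.-Q. Liu, H. Qu, Y. Zhang, Generalized Frobenius manifolds with non-flat unity and integrable hierarchies, arXiv:2209.00483.

\bibitem{LQZ2} S.-Q. Liu, H. Qu, Y. Zhang, Legendre transformations of a class of generalized Frobenius manifolds and the associated integrable hierarchies, arXiv:2411.15496.

\bibitem{LRZ} S.-Q. Liu, Y. Ruan, Y. Zhang, BCFG Drinfeld--Sokolov hierarchies and FJRW-theory, Invent. Math. 201 (2015), 711--772; arXiv:1312.7227.

\bibitem{Ma} S. Ma, Generalized Frobenius structures on Hurwitz spaces, their open extensions and associated Principal Hierarchies, arXiv:2610.39411.

\bibitem{Man} Yu. I. Manin, Frobenius Manifolds, Quantum Cohomology, and Moduli Spaces, Amer. Math. Soc., 1999.

\bibitem{SYS} K. Saito, T. Yano, J. Sekiguchi, On a certain generator system of the ring of invariants of a finite reflection group, Comm. Algebra 8 (1980), 373--408.

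\bibitem{SS} I. A. B. Strachan, R. Stedman, Generalized Legendre transformations and symmetries of the WDVV equations, arXiv:1610.05538.

\end{thebibliography}

\end{document}
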